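\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathscr B}
\newcommand{\one}{\mathds 1}
\newcommand{\ee}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Edgeworth expansion for coefficients: a short proof]
{A short proof of the Edgeworth expansion for the coefficients of random walks on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

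\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a random walk on $\mathrm{GL}(V)$, $V=\R^d$, which is strongly irreducible and proximal and has an exponential moment. We give a short proof of the first-order Edgeworth expansion, with a target function, for the coefficients $\langle f,G_nv\rangle$, due to Xiao, Grama and Liu. It consists of one truncation and one application of Esseen's inequality, and uses neither a partition of unity nor the expansion for the vector norm. A separate argument removes the term $o(n^{-1/2})$ from the remainder.
\end{abstract}

\subjclass[2010]{Primary 60F05; Secondary 37A30, 60B20}
\keywords{Random walks on groups; coefficients; Edgeworth expansion; transfer operator}
\maketitle

\section{Introduction}

The limit theory of products of random matrices goes back to Furstenberg and Kesten \cite{FK60}; the books \cite{BL85,BQ16b} describe its development. Let $g_1,g_2,\dots$ be independent random elements of $\mathrm{GL}(V)$, $V=\R^d$, with a common law $\mu$, and put $G_n=g_n\cdots g_1$. We are concerned with the coefficients $\langle f,G_nv\rangle=f(G_nv)$, where $v\in V$ and $f\in V^*$ are unit vectors. Assuming strong irreducibility, proximality and an exponential moment, Guivarc'h and Raugi \cite{GR85} proved that
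\begin{equation}\label{CLT}
\PP\Big(\frac{\log|\langle f,G_nv\rangle|-n\lambda}{\sigma\sqrt n}\leq t\Big)\longrightarrow\Phi(t),\qquad t\in\R,
\end{equation}
where $\lambda$ is the first Lyapunov exponent, $\sigma>0$, and $\Phi$ is the standard normal distribution function. Benoist and Quint \cite{BQ16} showed that a second moment suffices.

Under the exponential moment, the rate $n^{-1/2}\log n$ in \eqref{CLT} was obtained by Cuny, Dedecker, Merlev\`ede and Peligrad \cite{CDMP}, and the optimal rate $n^{-1/2}$ by Dinh, Kaufmann and Wu \cite{DKWa,DKWb}. Xiao, Grama and Liu \cite{XGL} then identified the term of order $n^{-1/2}$. Our purpose is to give a simpler proof of their expansion, which is Theorem \ref{Thm-main} below.

Like the earlier arguments, ours starts from the identity
\begin{equation}\label{decomp}
\log|\langle f,G_nv\rangle|=S_n+\log\delta(X_n,y).
\end{equation}
Here $S_n=\log\|G_nv\|$, $X_n$ is the direction of $G_nv$, and $\delta(\cdot,y)$ is the distance to the hyperplane $\ker f$. The last term is unbounded. In \cite{XGL}, which contains the only proof known to us, it is discretized by a partition of unity with about $\log^2n$ pieces. A sharpened form of the expansion for $S_n$ from \cite{XGLnorm} is applied to each piece, upper and lower bounds are summed, and the contribution of $\log\delta$ is recovered from Riemann sums.

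No discretization is needed. If $h$ is a H\"older function and $P_{i\xi}$ is the transfer operator of $S_n$, then
\[
\E\big[\varphi(X_n)e^{i\xi(S_n+h(X_n))}\big]=P_{i\xi}^n(\varphi e^{i\xi h})(x),\qquad x=\R v .
\]
The classical Fourier argument therefore expands the law of $S_n+h(X_n)$ directly, and the two bias terms of \cite{XGL} are the two terms of the product rule at $\xi=0$. We take $h=\log\max\{\delta(\cdot,y),\tau\}$, with $\tau$ a negative power of $n$. This alters \eqref{decomp} only with probability $O(1/n)$, and it costs only a factor $n^{\ee}$ when the H\"older exponent is small.

The Fourier argument is the method of Nagaev, Guivarc'h and Le Page; see \cite{LeP82,HH01,FP22}. It was applied to coefficients of positive matrices, where there is no singularity, in \cite{XGLpos}. The closest work in the invertible case is \cite{DKWa,DKWb}. From it we take the study of $S_n+h(X_n)$, the removal of the event $\delta(X_n,y)<\tau$, and the use of a small H\"older exponent. Those papers apply $P_{i\xi}^n$ to a function of $\xi$ assembled from a partition of unity. The simplification here is to use $e^{i\xi h}$ itself, which loses nothing at the order $n^{-1/2}$.

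\section{Main results}

Let $V=\R^d$ with $d\geq2$, and give $V$, $V^*$ and $\wedge^2V$ their Euclidean norms. For $x=\R v$, $x'=\R v'$ in $\PP(V)$ and $y=\R f$ in $\PP(V^*)$, with $v,v',f$ of norm one, write
\[
d(x,x')=\|v\wedge v'\|,\qquad \delta(x,y)=|\langle f,v\rangle|,\qquad \sigma(g,x)=\log\|gv\| .
\]
The sign of $v'$ can be chosen so that $\|v-v'\|\leq\sqrt2\,d(x,x')$. Hence $\delta(\cdot,y)$ is $\sqrt2$-Lipschitz. For $\gamma\in(0,1]$, let $\B_\gamma$ be the space of complex functions on $\PP(V)$ with finite norm
\[
\|\varphi\|_\gamma=\|\varphi\|_\infty+[\varphi]_\gamma,\qquad
[\varphi]_\gamma=\sup_{x\neq x'}\frac{|\varphi(x)-\varphi(x')|}{d(x,x')^\gamma}.
\]
This norm is submultiplicative, and it is non-decreasing in $\gamma$ because $d(x,x')\leq1$.

Put $N(g)=\max\{\|g\|,\|g^{-1}\|\}$, and let $\Gamma_\mu$ be the closed semigroup generated by the support of $\mu$. The following two conditions are in force throughout.

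\begin{condition}\label{A1}
$\int N(g)^{\ee_0}\mu(dg)<\infty$ for some $\ee_0>0$.
\end{condition}

\begin{condition}\label{A2}
$\Gamma_\mu$ preserves no finite union of non-zero proper subspaces of $V$, and some element of $\Gamma_\mu$ has a simple eigenvalue exceeding all its other eigenvalues in modulus.
\end{condition}

Given $x\in\PP(V)$, write $X_n=G_n\cdot x$ and $S_n=\sigma(G_n,x)$. The Markov chain $(X_n)$ has a unique invariant probability measure $\nu$. For complex $z$ with small real part, the transfer operator $P_z\psi(x)=\E[e^{zS_1}\psi(X_1)]$ satisfies
\[
P_z^n\psi(x)=\E[e^{zS_n}\psi(X_n)].
\]
Near $z=0$ it has a dominant eigenvalue $\kappa(z)$, and we set $\Lambda=\log\kappa$; see Lemma \ref{Lem-gap}. With $\phi=\Phi'$, define
\begin{gather*}
\Psi_n(t)=\Phi(t)+\frac{\Lambda'''(0)}{6\sigma^3\sqrt n}(1-t^2)\phi(t),\\
b_\varphi(x)=\lim_{n\to\infty}\E[(S_n-n\lambda)\varphi(X_n)],\qquad
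d_\varphi(y)=\int\varphi(x)\log\delta(x,y)\,\nu(dx).
\end{gather*}
Section \ref{Sec-prelim} shows that the limit and the integral exist. We agree that $\log0=-\infty$.

\begin{theorem}[{\cite[Theorem 2.1]{XGL}}]\label{Thm-main}
Assume \ref{A1} and \ref{A2}, and let $\gamma\in(0,1]$ and $\ee>0$. As $n\to\infty$, uniformly in $t\in\R$, in $x=\R v$ and $y=\R f$ with $\|v\|=\|f\|=1$, and in $\varphi\in\B_\gamma$,
\begin{align}\label{main}
\E\Big[\varphi(X_n)\one_{\big\{\frac{\log|\langle f,G_nv\rangle|-n\lambda}{\sigma\sqrt n}\leq t\big\}}\Big]
&=\nu(\varphi)\Psi_n(t)-\frac{b_\varphi(x)+d_\varphi(y)}{\sigma\sqrt n}\phi(t)\notag\\
&\quad+\nu(|\varphi|)\,o\Big(\frac1{\sqrt n}\Big)+\|\varphi\|_\gamma\,O\Big(\frac1{n^{1-\ee}}\Big).
\end{align}
\end{theorem}

In \cite{XGL} the factor in front of $o(n^{-1/2})$ is printed as $\nu(\varphi)$. The proof there treats $\varphi\geq0$, and its extension by linearity gives $\nu(|\varphi|)$. Thus Theorem \ref{Thm-main} is the result proved in \cite{XGL}. Read literally, the printed statement asks for more when $\varphi$ changes sign. That reading is covered by the following stronger result.

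\begin{theorem}\label{Thm-sharp}
Theorem \ref{Thm-main} remains true with the term $\nu(|\varphi|)\,o(n^{-1/2})$ deleted.
\end{theorem}

Section \ref{Sec-proof} contains the whole proof of Theorem \ref{Thm-main}. Section \ref{Sec-compl}, which is not needed for it, proves Theorem \ref{Thm-sharp} and the version under the changed measure \cite[Theorem 3.4]{XGL}.

\section{Proof of the Edgeworth expansion}\label{Sec-proof}

\subsection{Preliminary results}\label{Sec-prelim}

We use three classical results. The first is due to Le Page \cite{LeP82}; see \cite[Chapter V]{BL85} and \cite[Chapter 15]{BQ16b}, or the summary in \cite[Section 2]{DKWa}. Its part (c) is used only in Section \ref{Sec-compl}.

\begin{lemma}\label{Lem-gap}
There is $\gamma_0\in(0,1]$ such that, for each $\gamma\in(0,\gamma_0]$, the following hold with some $s_0,C>0$ and $\rho\in(0,1)$. Operator norms are taken on $\B_\gamma$.
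\begin{itemize}
\item[(a)] For complex $|z|<s_0$ and $n\geq1$,
\[
P_z^n=\kappa(z)^nM_z+L_z^n,\qquad \|M_z\|\leq C,\qquad\|L_z^n\|\leq C\rho^n .
\]
Here $\kappa(z)$, $M_z$, $L_z$ are analytic in $z$, $M_z$ is a projection of rank one, and $M_zL_z=L_zM_z=0$. For real $s$, $\kappa(s)$ and $r_s:=M_s1$ are positive. Moreover $\kappa(0)=1$, $M_0\psi=\nu(\psi)$, $\Lambda'(0)=\lambda$ and $\Lambda''(0)=\sigma^2>0$.
\item[(b)] For each compact $K\subset\R\setminus\{0\}$, $\sup_{\xi\in K}\|P_{i\xi}^n\|$ tends to $0$ exponentially fast.
\item[(c)] $\E\,d(G_n\cdot x,G_n\cdot x')^\gamma\leq C\rho^nd(x,x')^\gamma$ for all $n,x,x'$.
\end{itemize}
\end{lemma}

The second is the regularity theorem of Guivarc'h \cite{Gui90}; see \cite[Theorem 14.1]{BQ16b}.

\begin{lemma}\label{Lem-reg}
There are $\eta,C>0$ such that $\nu\{x:\delta(x,y)\leq\tau\}\leq C\tau^\eta$ for all $\tau>0$ and $y\in\PP(V^*)$.
\end{lemma}

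The third is Esseen's inequality \cite[Chapter V, Theorem 2]{Pet75}. We write $\widehat F(\xi)=\int e^{i\xi u}dF(u)$.

\begin{lemma}\label{Lem-Esseen}
Let $F$ be a non-decreasing function and $H$ a real differentiable function of bounded variation on $\R$, with $F(\pm\infty)=H(\pm\infty)$. For all $T>0$, with an absolute constant $C$,
\[
\sup|F-H|\leq C\int_{-T}^T\frac{|\widehat F(\xi)-\widehat H(\xi)|}{|\xi|}\,d\xi+\frac CT\sup|H'| .
\]
\end{lemma}

From now on, constants depend only on $\mu$, $\gamma$ and $\ee$. By Cauchy's inequalities, the derivatives of $M_z$ and $L_z^n$ of any fixed order are $O(1)$ and $O(\rho^n)$ on $|z|\leq s_0/2$. Differentiating $e^{-n\lambda z}P_z^n\varphi(x)$ at $z=0$, we get from (a) that
\[
\E[(S_n-n\lambda)\varphi(X_n)]=M_0'\varphi(x)+O(n\rho^n\|\varphi\|_\gamma),
\]
where $M_0'$ is the derivative of $M_z$ at $0$. So $b_\varphi$ exists, and
\begin{equation}\label{b}
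b_\varphi=M_0'\varphi .
\end{equation}
Lemma \ref{Lem-reg} gives, for $0<\tau\leq1$,
\begin{equation}\label{logtail}
\int\log^+\frac{\tau}{\delta(x,y)}\,\nu(dx)=\int_0^\tau\nu\{\delta(\cdot,y)<u\}\frac{du}u\leq C\tau^\eta .
\end{equation}
The case $\tau=1$ shows that $d_\varphi$ exists.

\subsection{Proof of Theorem \ref{Thm-main}}

We first treat a H\"older function $h$ in place of $\log\delta(\cdot,y)$. Fix $\gamma\leq\gamma_0$ and a small $\xi_0\in(0,1]$, specified in the next proof. For $T\geq1$ put
\[
\omega_n(T)=\sup\big\{\|P_{i\xi}^n\psi\|_\infty:\ \xi_0\leq|\xi|\leq T,\ \|\psi\|_\gamma\leq1\big\}.
\]

\begin{proposition}\label{Prop}
For all $n\geq1$, $T\geq1$, $t\in\R$, $x\in\PP(V)$ and $\varphi,h\in\B_\gamma$ with $h$ real,
\begin{multline*}
\Big|\E\big[\varphi(X_n)\one_{\{S_n+h(X_n)-n\lambda\leq t\sigma\sqrt n\}}\big]-\nu(\varphi)\Psi_n(t)+\frac{b_\varphi(x)+\nu(\varphi h)}{\sigma\sqrt n}\phi(t)\Big|\\
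\leq\frac{C\nu(|\varphi|)}{T\sqrt n}+C\|\varphi\|_\gamma(1+\|h\|_\gamma)^3\Big(\frac1n+T\omega_n(T)\Big).
\end{multline*}
\end{proposition}

\begin{proof}
The functions $(\operatorname{Re}\varphi)^\pm$ and $(\operatorname{Im}\varphi)^\pm$ are dominated by $|\varphi|$ and have norm at most $\|\varphi\|_\gamma$. By linearity we may therefore assume $\varphi\geq0$ and $\|\varphi\|_\gamma=1$. Put
\[
R=1+\|h\|_\gamma,\qquad B=b_\varphi(x)+\nu(\varphi h),\qquad\psi_\xi=\varphi e^{i\xi h},
\]
so that $|B|\leq CR$ and $\|\psi_\xi\|_\gamma\leq1+|\xi|R$. The function
\[
F(u)=\E\big[\varphi(X_n)\one_{\{S_n+h(X_n)-n\lambda\leq u\}}\big]
\]
is non-decreasing, and $\widehat F(\xi)=e^{-in\lambda\xi}P_{i\xi}^n\psi_\xi(x)$.

Let $|\xi|\leq\xi_0\leq s_0/2$. By Lemma \ref{Lem-gap}(a),
\[
\widehat F(\xi)=e^{-n\sigma^2\xi^2/2}\,e^{w}a(\xi)+e_n(\xi),
\]
where
\[
w=n\big(\Lambda(i\xi)-i\lambda\xi+\tfrac12\sigma^2\xi^2\big),\quad
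a(\xi)=M_{i\xi}\psi_\xi(x),\quad e_n(\xi)=e^{-in\lambda\xi}L_{i\xi}^n\psi_\xi(x).
\]
The $k$-th derivative of $\psi_\xi$ in $\xi$ is $(ih)^k\psi_\xi$, of norm at most $2R^{k+1}$. Hence
\begin{equation}\label{derivs}
|a''(\xi)|\leq CR^3,\qquad|e_n(0)|\leq C\rho^n,\qquad|e_n'(\xi)|\leq CR^2n\rho^n .
\end{equation}
We have $a(0)=\nu(\varphi)$. The product rule and \eqref{b} give
\[
a'(0)=iM_0'\varphi(x)+iM_0(\varphi h)(x)=iB .
\]
Also $w=\frac n6\Lambda'''(0)(i\xi)^3+O(n\xi^4)$, and we choose $\xi_0$ so small that $|w|\leq Cn|\xi|^3\leq n\sigma^2\xi^2/4$. Using $|e^w-1|\leq|w|e^{|w|}$ and $|e^w-1-w|\leq|w|^2e^{|w|}$, we obtain
\begin{equation}\label{Taylor}
\Big|e^wa(\xi)-\nu(\varphi)\Big(1+\frac n6\Lambda'''(0)(i\xi)^3\Big)-i\xi B\Big|
\leq CR^3(\xi^2+n\xi^4+n^2\xi^6)e^{n\sigma^2\xi^2/4}.
\end{equation}

Define $H$ by
\[
H(t\sigma\sqrt n)=\nu(\varphi)\Psi_n(t)-\frac{B}{\sigma\sqrt n}\phi(t)+e_n(0)\Phi(t).
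\]
The last term is exponentially small, and it ensures that $H(+\infty)=\widehat F(0)=F(+\infty)$. We have $\sup|H'|\leq C\nu(\varphi)/\sqrt n+CR/n$ and
\[
\widehat H(\xi)=e^{-n\sigma^2\xi^2/2}\Big[\nu(\varphi)\Big(1+\frac n6\Lambda'''(0)(i\xi)^3\Big)+i\xi B+e_n(0)\Big].
\]
By \eqref{derivs}, $|e_n(\xi)-e_n(0)e^{-n\sigma^2\xi^2/2}|\leq CR^2n\rho^n|\xi|$ for $|\xi|\leq\xi_0$. Together with \eqref{Taylor}, this yields
\[
\int_{|\xi|\leq\xi_0}\frac{|\widehat F-\widehat H|}{|\xi|}\,d\xi
\leq CR^3\int_\R(|\xi|+n|\xi|^3+n^2|\xi|^5)e^{-n\sigma^2\xi^2/4}d\xi+CR^2n\rho^n\leq\frac{CR^3}n .
\]
On $\xi_0\leq|\xi|\leq T$, the integral of $|\widehat H(\xi)/\xi|$ is at most $CR/n$, and $|\widehat F(\xi)/\xi|\leq CR\,\omega_n(T)$. Lemma \ref{Lem-Esseen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Decreasing $\gamma$ only strengthens the statement, so assume $\gamma\leq\min\{\gamma_0,\ee\eta/4\}$. For $n\geq2$ let
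\[
\tau=n^{-1/\eta},\qquad h=\log\max\{\delta(\cdot,y),\tau\}.
\]
This function takes values in $[\log\tau,0]$ and is $\sqrt2/\tau$-Lipschitz. Hence $[h]_\gamma\leq|\log\tau|^{1-\gamma}(\sqrt2/\tau)^\gamma$, and
\[
(1+\|h\|_\gamma)^3\leq Cn^{3\gamma/\eta}\log^3n\leq Cn^{\ee}.
\]
By \eqref{logtail}, $|\nu(\varphi h)-d_\varphi(y)|\leq C\|\varphi\|_\infty/n$. By \eqref{decomp}, $\log|\langle f,G_nv\rangle|=S_n+h(X_n)$ unless $\delta(X_n,y)<\tau$. To bound the probability of this event, let $\chi=\min\{1,(2-\delta(\cdot,y)/\tau)^+\}$. Then $\|\chi\|_\gamma\leq C/\tau$, and Lemmas \ref{Lem-gap}(a) and \ref{Lem-reg} give
\begin{equation}\label{cutoff}
\PP(\delta(X_n,y)<\tau)\leq P_0^n\chi(x)\leq C\tau^\eta+C\rho^n/\tau\leq C/n .
\end{equation}
Proposition \ref{Prop} now shows that, for every $T\geq1$, the left side of \eqref{main} differs from the first two terms on its right side by at most
\begin{equation}\label{final}
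\frac{C\nu(|\varphi|)}{T\sqrt n}+C\|\varphi\|_\gamma\,n^{\ee}\Big(\frac1n+T\omega_n(T)\Big).
\end{equation}
Let $T_n$ be the largest integer $T\in[1,n]$ with $T\omega_n(T)\leq1/n$. By Lemma \ref{Lem-gap}(b), $T_n$ exists for large $n$ and tends to infinity. It does not depend on $t,x,y$ or $\varphi$. Taking $T=T_n$ proves \eqref{main}.
\end{proof}

\section{Two complements}\label{Sec-compl}

\subsection{Proof of Theorem \ref{Thm-sharp}}

Taking $T=\sqrt n$ in \eqref{final}, we see that it suffices to prove
\begin{equation}\label{high}
\omega_n(\sqrt n)\leq Cn^{-2}.
\end{equation}
We follow the general scheme of Dolgopyat \cite{Dol98}. Bounds at high frequencies for random matrices were obtained in that spirit by Boyer \cite{Boy16} and, for split semisimple groups, by Li \cite{Li22}. The weak bound \eqref{high} has a short direct proof.

We may assume $\gamma\leq\min\{\gamma_0/2,\ee_0/4\}$, and that $\rho$ serves in Lemma \ref{Lem-gap}(c) for both $\gamma$ and $2\gamma$. For two starting points $x,x'$, put
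\[
\Delta_k=d(G_k\cdot x,G_k\cdot x'),\qquad D_k=\sigma(G_k,x)-\sigma(G_k,x').
\]
The first lemma is a standard Doeblin--Fortet bound. The case $s\neq0$ is for Section \ref{Sec-changed}.

\begin{lemma}\label{Lem-DF}
For small real $s$, all $\xi\in\R$ and all $k\geq0$, $\|P_{s+i\xi}^k\|\leq C(1+|\xi|)\kappa(s)^k$.
\end{lemma}

\begin{proof}
Let $z=s+i\xi$ and $u_k=P_z^k\psi$. Then $\|u_k\|_\infty\leq\|P_s^k1\|_\infty\|\psi\|_\infty\leq C\kappa(s)^k\|\psi\|_\infty$. Since $|D_1|\leq\sqrt2N(g_1)^2\Delta_0$,
\[
\E|e^{z\sigma(g_1,x)}-e^{z\sigma(g_1,x')}|\leq2\E\big[N(g_1)^{|s|}|zD_1|^\gamma\big]\leq C(1+|\xi|)\Delta_0^\gamma .
\]
Consequently
\[
|u_k(x)-u_k(x')|\leq C(1+|\xi|)\|u_{k-1}\|_\infty\Delta_0^\gamma+\E\big[e^{sS_1}|u_{k-1}(g_1\cdot x)-u_{k-1}(g_1\cdot x')|\big].
\]
Iterating this inequality gives
\[
|u_k(x)-u_k(x')|\leq C(1+|\xi|)\|\psi\|_\gamma\sum_{j=0}^k\kappa(s)^{k-j}\,\E[e^{sS_j}\Delta_j^\gamma].
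\]
By the Cauchy--Schwarz inequality, $\E[e^{sS_j}\Delta_j^\gamma]\leq C(\kappa(2s)\rho)^{j/2}\Delta_0^\gamma$. For small $s$ the sum is therefore at most $C\kappa(s)^k\Delta_0^\gamma$.
\end{proof}

\begin{lemma}\label{Lem-osc}
There is $c>0$ such that $|\E e^{i\xi D_m}|\leq1-c\,\xi^2d(x,x')^2$ whenever $m\geq1/c$ and $(1+|\xi|)d(x,x')\leq c$.
\end{lemma}

\begin{proof}
We use \cite[Theorem III.3.1]{BL85} for the transposed matrices. It states that there is a random line $\R Z$, $\|Z\|=1$, lying in any given hyperplane with probability zero, such that almost surely every limit point of $G_m^{\mathsf T}/\|G_m\|$ has range $\R Z$. Thus $A_m:=G_m^{\mathsf T}G_m/\|G_m\|^2\to ZZ^{\mathsf T}$ almost surely.

Suppose that the lemma fails. Then there is a sequence of quadruples $(m,\xi,x,x')$ along which $m\to\infty$, $\Delta_0\to0$, $0\neq\xi\Delta_0\to0$ and
\begin{equation}\label{contra}
\frac{1-|\E e^{i\xi D_m}|^2}{\xi^2\Delta_0^2}\longrightarrow0 .
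\end{equation}
Choose unit vectors $v\in x$ and $v'\in x'$ at an acute angle. Along a subsequence, $v\to p$ and $(v-v')/\Delta_0\to p'$, where $p,p'$ are orthonormal. Since
\[
e^{2D_m}-1=\frac{(v+v')^{\mathsf T}A_m(v-v')}{v'^{\mathsf T}A_mv'},
\]
we get $D_m/\Delta_0\to\Theta:=Z^{\mathsf T}p'/Z^{\mathsf T}p$ almost surely. The variable $\Theta$ has no atoms, because $\Theta=a$ forces $Z\perp p'-ap$. Let tildes denote an independent copy. The numerator in \eqref{contra} equals $\E[1-\cos\xi(D_m-\widetilde D_m)]$. By Fatou's lemma, the lower limit of the ratio is at least $\frac12\E(\Theta-\widetilde\Theta)^2>0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lem-block}
Let $m$ be the least integer with $\rho^m\leq n^{-8}$. For large $n$, all $\xi_0\leq|\xi|\leq\sqrt n$ and all $\psi\in\B_\gamma$,
\[
\|P_{i\xi}^{2m}\psi\|_\infty\leq(1-n^{-1/8})\|\psi\|_\infty+n^{-5}\|\psi\|_\gamma .
\]
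\end{lemma}

\begin{proof}
Let $u=P_{i\xi}^m\psi$. Given $x,x'$, choose $|\theta|=1$ with $|u(x)|+|u(x')|=|u(x)+\theta u(x')|$. Replacing $\psi(G_m\cdot x')$ by $\psi(G_m\cdot x)$ in $u(x')$ costs at most $C\rho^m[\psi]_\gamma$, by Lemma \ref{Lem-gap}(c). Hence
\begin{align}\label{twopoint}
|u(x)|+|u(x')|&\leq\|\psi\|_\infty\,\E|e^{i\xi D_m}+\theta|+C\rho^m[\psi]_\gamma\notag\\
&\leq\|\psi\|_\infty\big(2+2|\E e^{i\xi D_m}|\big)^{1/2}+C\rho^m[\psi]_\gamma .
\end{align}

We now couple $\nu$ with itself so that the two points are often at distance about $\ell:=c/(1+|\xi|)$. Start the two trajectories from independent points of law $\nu$, independent of $(g_k)$. By Lemma \ref{Lem-reg}, $\nu$ has no atoms, so after decreasing $c$ we have $\PP(\Delta_0>\ell)\geq3/4$. Moreover
\[
\PP(\Delta_m>\ell)\leq C\rho^m\ell^{-\gamma},\qquad
\PP\Big(\max_{j\leq m}N(g_j)^4>n^{1/20}\Big)\leq Cm\,n^{-\ee_0/80},
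\]
and both bounds tend to $0$ uniformly in $\xi$. Note that $\Delta_j\geq N(g_j)^{-4}\Delta_{j-1}$. So with probability at least $1/2$, the first $j$ with $\Delta_j\leq\ell$ satisfies $j\leq m$ and $\Delta_j\geq n^{-1/20}\ell$. Therefore, for some deterministic $j$, the law $\Pi$ of the pair at time $j$ gives mass at least $1/(2m)$ to the set
\[
\{(x,x'):n^{-1/20}\ell\leq d(x,x')\leq\ell\}.
\]
Both marginals of $\Pi$ equal $\nu$. Since $|\xi|\ell\geq c\xi_0/2$, Lemma \ref{Lem-osc} gives $|\E e^{i\xi D_m}|\leq1-c'n^{-1/10}$ on this set, with a constant $c'>0$. Integrating \eqref{twopoint} against $\Pi$ and using $m=O(\log n)$, we find for large $n$ that
\[
\nu(|u|)\leq(1-n^{-1/8})\|\psi\|_\infty+C\rho^m\|\psi\|_\gamma .
\]
Finally $|P_{i\xi}^mu|\leq P_0^m|u|\leq\nu(|u|)+C\rho^m\|u\|_\gamma$, and $\|u\|_\gamma\leq C\sqrt n\|\psi\|_\gamma$ by Lemma \ref{Lem-DF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-sharp}]
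Let $\|\psi\|_\gamma\leq1$ and $\xi_0\leq|\xi|\leq\sqrt n$. All the functions $P_{i\xi}^k\psi$ have norm at most $C\sqrt n$ by Lemma \ref{Lem-DF}, and $P_{i\xi}$ does not increase the supremum norm. Applying Lemma \ref{Lem-block} successively $\lfloor n/(2m)\rfloor$ times gives
\[
\|P_{i\xi}^n\psi\|_\infty\leq(1-n^{-1/8})^{\lfloor n/(2m)\rfloor}+Cn^{3/2}n^{-5}\leq Cn^{-2}.
\]
This is \eqref{high}.
\end{proof}

\subsection{The expansion under the changed measure}\label{Sec-changed}

For small real $s$, let $\mathbb Q_s^x$ be the law of $(g_k)$ whose density with respect to $\PP$, on the first $k$ coordinates, is
\[
q_k=\kappa(s)^{-k}e^{sS_k}\,r_s(X_k)/r_s(x).
\]
Let $\pi_s$ be the invariant probability measure of $(X_k)$ under this law, and let $\sigma_s^2=\Lambda''(s)$. Define $b_{s,\varphi}$ and $d_{s,\varphi}$ like $b_\varphi$ and $d_\varphi$, with $\mathbb Q_s^x,\Lambda'(s),\pi_s$ in place of $\PP,\lambda,\nu$.

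\begin{theorem}\label{Thm-changed}
For any $\gamma\in(0,1]$ and $\ee>0$ there is $s_1>0$ such that, uniformly in $|s|<s_1$ and in $t,x,y,\varphi$ as in Theorem \ref{Thm-main},
\begin{multline*}
\E_{\mathbb Q_s^x}\Big[\varphi(X_n)\one_{\big\{\frac{\log|\langle f,G_nv\rangle|-n\Lambda'(s)}{\sigma_s\sqrt n}\leq t\big\}}\Big]
=\pi_s(\varphi)\Big[\Phi(t)+\frac{\Lambda'''(s)}{6\sigma_s^3\sqrt n}(1-t^2)\phi(t)\Big]\\
-\frac{b_{s,\varphi}(x)+d_{s,\varphi}(y)}{\sigma_s\sqrt n}\phi(t)+\|\varphi\|_\gamma\,O\Big(\frac1{n^{1-\ee}}\Big).
\end{multline*}
\end{theorem}

\begin{proof}
As before, we may take $\gamma$ small. The transfer operator under $\mathbb Q_s^x$ is
\[
Q_{s,z}\psi=\frac{P_{s+z}(r_s\psi)}{\kappa(s)r_s}.
\]
Since $r_s\to1$ in $\B_\gamma$ as $s\to0$, it inherits the decomposition in Lemma \ref{Lem-gap}(a), uniformly for small $s$. Its eigenvalue is $e^{\Lambda(s+z)-\Lambda(s)}$, its projection at $z=0$ is $\pi_s$, and $\sigma_s$ stays bounded away from $0$. The bound \eqref{final} used only this decomposition and Lemma \ref{Lem-reg}. It thus remains to prove Lemma \ref{Lem-reg} for $\pi_s$, and \eqref{high} for $Q_{s,i\xi}$. Both follow from the Cauchy--Schwarz inequality and the estimate
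\[
\E q_k^2+\E q_k^{-1}\leq C\big(\kappa(2s)/\kappa(s)^2\big)^k+C\big(\kappa(s)\kappa(-s)\big)^k\leq Ce^{C|s|k}.
\]

The regularity of $\pi_s$ is known \cite{GQX}, but here is a proof. For $0<\tau<1$ take $\chi$ as in \eqref{cutoff}. Choose $k=O(1+|\log\tau|)$ so that $P_0^k\chi$ and $Q_{s,0}^k\chi$ are within $C\tau^\eta$ of $\nu(\chi)$ and $\pi_s(\chi)$ respectively. Then, for small $s$,
\[
\pi_s(\chi)\leq\E[q_k\chi(X_k)]+C\tau^\eta\leq Ce^{C|s|k}\tau^{\eta/2}\leq C\tau^{\eta/4}.
\]

Next let $n$, $m$, $\xi$ be as in Lemma \ref{Lem-block}. We claim that, for small $s$ and large $n$,
\begin{equation}\label{blockQ}
\|Q_{s,i\xi}^{2m}\psi\|_\infty\leq(1-n^{-1/2})\|\psi\|_\infty+n^{-4}\|\psi\|_\gamma .
\end{equation}
We may assume $\|\psi\|_\infty=1$, and also $\|\psi\|_\gamma\leq n^4$, since otherwise the claim is trivial. Put $q=q_{2m}$ and $W=e^{i\xi S_{2m}}\psi(X_{2m})$. Choose $|\theta|=1$ with $\theta\,\E[qW]=|\E[qW]|$, and let $Y=1-\operatorname{Re}(\theta W)\in[0,2]$. Lemma \ref{Lem-block} gives $\E Y\geq1-|\E W|\geq n^{-1/8}/2$. Hence
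\[
\tfrac14n^{-1/4}\leq\E[qY]\,\E[Y/q]\leq Cn^{C|s|}\big(1-|Q_{s,i\xi}^{2m}\psi(x)|\big),
\]
which proves \eqref{blockQ}. By Lemma \ref{Lem-DF}, $\|Q_{s,i\xi}^k\|\leq C\sqrt n$ for all $k$. Iterating \eqref{blockQ} as before gives, for $\|\psi\|_\gamma\leq1$,
\[
\|Q_{s,i\xi}^n\psi\|_\infty\leq(1-n^{-1/2})^{\lfloor n/(2m)\rfloor}+Cn^{3/2}n^{-4}\leq Cn^{-2}.\qedhere
\]
\end{proof}

\end{document}
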